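\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Rippa's theorem and definiteness of discrete Laplacians in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Laplace operator on a piecewise Euclidean
manifold with weighted vertices. The weights produce a dual complex orthogonal
to the triangulation, and each edge enters the Laplacian with the volume of
its dual cell divided by its length. Dual volumes can be negative, so it is
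not obvious how the Dirichlet energy depends on the triangulation, or even
whether it is positive.

Glickenstein \cite{G1} \cite{G2} took up both questions. He extended Rippa's
theorem \cite{Rip} to weighted surfaces, showing that a flip which makes an
edge regular cannot raise the energy. He also showed that the Laplacian is
definite on surfaces with positive local lengths and for three-dimensional
sphere packings. Our aim is to find the form these theorems take in an
arbitrary dimension $n$. The main tool is a formula which writes the energy as
the ordinary Dirichlet integral plus a correction supported on the
$(n-2)$-dimensional simplices, which we call ridges.

Section \ref{structures} fixes notation and examines subdivisions. Section
\ref{regular} computes dual volumes for regular triangulations and for flips.
The theorems on the Laplacian are proved in Section \ref{laplacians}, and
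Section \ref{rigidity} gives an application to sphere packings and mentions
what is left open.

The principal results are the following.

\begin{enumerate}
\item Rippa's theorem holds globally in every dimension when the ridges are
kept: a regular triangulation $\T'$ has no more energy than any triangulation
$\T$ whose ridges belong to $\T'$, and the difference is an explicit sum of
squares (Theorem \ref{global}). On a surface the ridges are the vertices. In
higher dimensions the hypothesis holds automatically if the vertex sets agree
and every ridge of $\T$ carries curvature.

\item The hypothesis cannot be dropped. We compute the change of energy under
a flip of any type, and its sign alternates with the type (Theorem
\ref{flip}). Changing the energy does not help either: for $n\geq3$, a local
quadratic energy which is consistent on affine functions and is minimized by
Delaunay triangulations is unchanged by every generic flip in convex position
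(Theorem \ref{obstruction}).

\item The Laplacian is definite whenever the simplices of dimension at most
$n-1$ contain their centers (Theorem \ref{definite}). This includes both of
the definiteness theorems above. It also covers Thurston's three-dimensional
sphere packings for all intersection angles in $[0,\pi/2]$, a range of which
He and Xu \cite{HX} treated a part. The number $n-1$ cannot be lowered, and
definiteness fails for sphere packings in every dimension $n\geq4$
(Proposition \ref{sharp}).
\end{enumerate}

The framework throughout is that of \cite{G1}. The closest later work is
described next to the results to which it relates.

\section{Euclidean structures\label{structures}}

\subsection{Basic definitions}

Let $M$ be a compact, connected, piecewise Euclidean manifold of dimension
$n\geq2$, possibly with boundary. A triangulation $\T$ of $M$ consists of
Euclidean simplices, and $\T_k$ is the set of those of dimension $k$. As in
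\cite{BS}, faces of a simplex may be glued to one another, in which case
incidences are counted with multiplicity. Two triangulations of $M$ are
understood to have a common subdivision. Simplices of dimension $n-1$ and
$n-2$ are called \emph{facets} and \emph{ridges}. A \emph{weighted
triangulation} has a real number $w_i$ attached to each vertex $i$.

Consider one weighted simplex $\sigma\subset\R^n$ with vertices $p_i$, and let
\[
\pi_i(y)=|y-p_i|^2-w_i.
\]
The \emph{center} $C(\tau)$ of a face $\tau$ is the point of its affine span
at which the functions $\pi_i$, $i\in\tau$, agree. Their common value there is
denoted $w_{C(\tau)}$. If $\tau\subset\tau'$, then $C(\tau)$ is the orthogonal
projection of $C(\tau')$ to the span of $\tau$. When $\tau$ has codimension
one in $\tau'$, we write $h(\tau,\tau')$ for the signed distance from
$C(\tau)$ to $C(\tau')$, positive in the direction of $\tau'$, and
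$\nu_{\tau,\tau'}$ for the outward unit normal to $\tau$ in $\tau'$. The
\emph{local lengths} of an edge of length $\ell_{ij}$ are
\[
d_{ij}=h(\{i\},\{i,j\})=\frac{\ell_{ij}^2+w_i-w_j}{2\ell_{ij}}.
\]
For $i\in\tau$ and $j\notin\tau$, the affine function $\pi_j-\pi_i$ has
gradient $-2(p_j-p_i)$ and vanishes at $C(\tau\cup j)$. Therefore
\begin{equation}
\pi_j(C(\tau))-w_{C(\tau)}=2\,h(\tau,\tau\cup j)\,H(j,\tau),\label{power}
\end{equation}
where $H(j,\tau)$ is the distance from $p_j$ to the span of $\tau$.

The part of the dual of a $k$-dimensional face $\tau$ which belongs to
$\sigma$ has signed volume
\[
|\bigstar\tau|_\sigma=\frac{1}{(n-k)!}
\sum_{\tau=\tau_k\subset\cdots\subset\tau_n=\sigma}\ \prod_{m=k}^{n-1}
h(\tau_m,\tau_{m+1}).
\]
In particular $|\bigstar\sigma|_\sigma=1$. We put $|\bigstar\tau|_\sigma=0$ if
$\tau$ is not a face of $\sigma$. Grouping the flags by their first or their
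last step gives, for $k<n$,
\begin{align}
|\bigstar\tau|_\sigma&=\frac{1}{n-k}\sum_{j\notin\tau}h(\tau,\tau\cup j)\,
|\bigstar(\tau\cup j)|_\sigma,\label{bottom}\\
|\bigstar\tau|_\sigma&=\frac{1}{n-k}\sum_{F}h(F,\sigma)\,|\bigstar\tau|_F,
\label{top}
\end{align}
where $F$ runs over the facets of $\sigma$. In a triangulation,
$|\bigstar\tau|$ is the sum of $|\bigstar\tau|_\sigma$ over $\sigma\in\T_n$.

The \emph{duality triangulations} of \cite{G1} are slightly more general. They
prescribe local lengths which come from weights on each simplex separately.
Dual volumes depend only on the local lengths, so any result proved one
simplex at a time applies to them as well.

\subsection{Subdivisions}

Weights extend naturally from the vertices to all of $M$. On a simplex
$\sigma$ set
\[
w_\sigma(y)=|y-C(\sigma)|^2-w_{C(\sigma)}.
\]
This is the only function which differs from $|y|^2$ by an affine function and
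equals $w_i$ at each $p_i$. Hence $w_\sigma$ restricts to $w_\tau$ on a face
$\tau$, and we obtain a continuous function $w_\T$ on $M$.

\begin{lemma}\label{subdivision}
Let $\mathcal S$ be a triangulation of a weighted simplex $\rho$ of dimension
$k\geq1$, with each vertex $v$ given the weight $w_\rho(v)$. If $\epsilon$ is
an edge of $\mathcal S$, then $\sum_{s\in\mathcal S_k}|\bigstar\epsilon|_s$
equals $|\bigstar e|_\rho$ if $\epsilon$ lies in an edge $e$ of $\rho$, and
equals zero otherwise.
\end{lemma}

\begin{proof}
For $k=1$ both quantities are $1$. Let $k>1$, and expand each term by
(\ref{top}). Every $s\in\mathcal S_k$ has center $C(\rho)$. So a simplex
$G\in\mathcal S_{k-1}$ interior to $\rho$ contributes twice, with opposite
values of $h(G,s)$, while $h(G,s)=h(F,\rho)$ if $G$ lies in a facet $F$ of
$\rho$. The sum is thus
\[
\frac{1}{k-1}\sum_Fh(F,\rho)\sum_{G\subset F}|\bigstar\epsilon|_G.
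\]
Apply the inductive hypothesis in each $F$, and then (\ref{top}) in $\rho$.
\end{proof}

\section{Regular triangulations\label{regular}}

\subsection{Dual volumes of flat edges}

A weighted triangulation is \emph{regular} if $|\bigstar F|>0$ for every
interior facet $F$. With zero weights this is the local Delaunay condition.
The Laplacian involves duals of edges rather than of facets. The next lemma,
which is the familiar description of the faces of a power diagram, connects
the two wherever $M$ is flat.

\begin{lemma}\label{positive}
Let $e$ be an edge of a regular triangulation. If some interior point $x$ of
$e$ has a neighborhood isometric to a ball in $\R^n$, then $|\bigstar e|>0$.
\end{lemma}

\begin{proof}
Place the $n$-simplices $s\supset e$ in $\R^n$ as they lie around $x$. Their
tangent cones at $x$ form a complete fan. The affine functions
$\frac12(|y|^2-w_s(y))$ have gradients $C(s)$ and fit together continuously on
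this fan. On crossing a facet $F$, the gradient increases by $|\bigstar F|$
times the unit normal in the direction of crossing. The resulting function is
therefore convex, with a strict bend at each wall. It follows that the points
$C(s)$ are the vertices of an $(n-1)$-dimensional convex polytope,
perpendicular to $e$, which has this fan as its normal fan.

The face $P_\tau$ of the polytope corresponding to $\tau\supset e$ spans the
affine space through $C(\tau)$ orthogonal to $\tau$. Its facets are the
$P_{\tau'}$, where $\tau'\supset\tau$ has one more vertex, and the signed
distance from $C(\tau)$ to $P_{\tau'}$ is $h(\tau,\tau')$. Writing $P_\tau$ as
a signed sum of pyramids with apex $C(\tau)$, we see that the volumes
$|P_\tau|$ satisfy the recursion (\ref{bottom}). Hence
$|\bigstar e|=|P_e|>0$.
\end{proof}

\subsection{Flips in any dimension\label{flips}}

Take $n+2$ weighted points $p_i\in\R^n$ in general position, meaning that no
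$n+1$ of them lie in a hyperplane. Let $\sigma_i$ be the simplex which omits
$p_i$. By Cramer's rule there are numbers $\lambda_i$, unique up to a common
sign, with
\[
\sum\lambda_i=0,\qquad\sum\lambda_ip_i=0,\qquad|\lambda_i|=n!\,|\sigma_i|.
\]
The convex hull has the two triangulations
\[
\T_+=\{\sigma_i:\lambda_i>0\},\qquad\T_-=\{\sigma_i:\lambda_i<0\}.
\]
If $\T_-$ has $a$ simplices and $\T_+$ has $b=n+2-a$, then replacing $\T_-$ by
$\T_+$ is an $a\rightarrow b$ flip. We write
\[
\lambda(f)=\sum\lambda_if_i,\qquad
\delta=\frac12\sum\lambda_i\left(|p_i|^2-w_i\right).
\]
Note that $\lambda(f)=0$ exactly when $f$ is the restriction of an affine
function.

\begin{lemma}\label{flipdual}
For a simplex $\tau$ of dimension $k$, $1\leq k\leq n$, spanned by some of the
points, the difference
$\Delta(\tau)=\sum_i\sgn(\lambda_i)|\bigstar\tau|_{\sigma_i}$ of its dual
volumes in $\T_+$ and $\T_-$ is
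\[
\Delta(\tau)=\frac{k!\,|\tau|\,\delta^{n-k}}{(n-k)!\,\prod_{i\notin\tau}\lambda_i}.
\]
\end{lemma}

\begin{proof}
For $\tau=\sigma_i$ both sides equal $\sgn\lambda_i$. Suppose that $k<n$ and
the formula holds in dimension $k+1$. By (\ref{bottom}) and the identity
$(k+1)|\tau\cup j|=|\tau|H(j,\tau)$,
\begin{align*}
\Delta(\tau)&=\frac{1}{n-k}\sum_{j\notin\tau}h(\tau,\tau\cup j)\Delta(\tau\cup j)\\
&=\frac{k!\,|\tau|\,\delta^{n-k-1}}{(n-k)!\,\prod_{i\notin\tau}\lambda_i}
\sum_{j\notin\tau}\lambda_j\,h(\tau,\tau\cup j)H(j,\tau).
\end{align*}
By (\ref{power}) the last sum is
$\frac12\sum_j\lambda_j(\pi_j(C(\tau))-w_{C(\tau)})$. Here $j$ may run over
all of the points, since the terms with $j\in\tau$ vanish. The relations
$\sum\lambda_j=0$ and $\sum\lambda_jp_j=0$ reduce this sum to $\delta$.
\end{proof}

The case $k=n-1$ recovers the usual criterion: the interior facets of $\T_+$
have positive duals if $\delta>0$, and those of $\T_-$ have positive duals if
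$\delta<0$.

\section{Laplacians\label{laplacians}}

\subsection{The Dirichlet energy}

For a function $f$ on the vertices, the Dirichlet energy of \cite{G1} is
\[
E_\T(f)=\frac12\sum_{\{i,j\}\in\T_1}
\frac{|\bigstar\{i,j\}|}{\ell_{ij}}(f_i-f_j)^2=\sum_{\sigma\in\T_n}E_\sigma(f),
\]
where $E_\sigma$ is formed in the same way from $|\bigstar\{i,j\}|_\sigma$.
The Laplacian matrix $L$ is the symmetric matrix with
$E_\T(f)=-\frac12f^{T}Lf$. We call $L$ \emph{definite} if it is negative
semidefinite and its nullspace consists of the constants. The extension of $f$
which is affine on each simplex of $\T$ is denoted $f_\T$.

To a weighted $k$-simplex $\rho$ we attach the number
\[
W(\rho)=\sum_{\{i\}=\tau_0\subset\cdots\subset\tau_k=\rho}\
\prod_{m=0}^{k-1}h(\tau_m,\tau_{m+1})
\int\pi_i\Big(\sum_{m=0}^kt_mC(\tau_m)\Big)\,dt_1\cdots dt_k,
\]
where the integral is over $t_m\geq0$, $\sum t_m=1$. For a vertex,
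$W(\{i\})=-w_i$. This is a weighted form of the Voronoi functional of
\cite{EGMN}. What matters here is that it depends only on the edge lengths and
weights of $\rho$.

\begin{proposition}\label{ridge}
Let $\sigma$ be any weighted $n$-simplex, and let $f$ be affine with gradient
$\xi$. Then
\[
2E_\sigma(f)=|\sigma|\,|\xi|^2-\frac12\sum_{R\subset F\subset\sigma}
(\xi\cdot\nu_{F,\sigma})(\xi\cdot\nu_{R,F})\,W(R),
\]
where $F$ is a facet and $R$ is a ridge.
\end{proposition}

For $n=2$ this is equivalent to the weighted cotangent formula in
\cite[Section 4.2]{G1}. The proof compares the dual cells with the actual
power cells in $\sigma$. Put
\[
\psi=\min_i\pi_i,\qquad D_i=\{y\in\sigma:\pi_i(y)=\psi(y)\}.
\]
Let $F_i$ be the facet opposite $p_i$, let $\nu_i=\nu_{F_i,\sigma}$, and let
$H_i=H(i,F_i)$. Intersections such as $D_i\cap D_j$ and $D_i\cap F_i$ are
measured by $(n-1)$-dimensional volume.

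\begin{lemma}\label{parts}
If all local lengths of $\sigma$ are positive, then
\begin{multline}
\sum_{i<j}\frac{|D_i\cap D_j|}{\ell_{ij}}(f_i-f_j)^2
+\sum_iH_i\,|D_i\cap F_i|\,(\xi\cdot\nu_i)^2\\
=|\sigma|\,|\xi|^2-\frac12\sum_{R\subset F\subset\sigma}
(\xi\cdot\nu_{F,\sigma})(\xi\cdot\nu_{R,F})\int_R\psi.\label{partsformula}
\end{multline}
\end{lemma}

\begin{proof}
The hyperplane $\pi_i=\pi_j$ strictly separates $p_i$ from $p_j$. So it
contains no facet, and $D_i$ is a convex polytope which contains a
neighborhood of $p_i$ in $\sigma$. On $D_i$ consider the vector field
$(\partial_\xi\pi_i)\,\xi$, whose divergence is $2|\xi|^2$. The outward normal
of $D_i$ along $D_i\cap D_j$ is $(p_j-p_i)/\ell_{ij}$, and
$\partial_\xi(\pi_i-\pi_j)=2(f_j-f_i)$. Summing the divergence theorem over
the cells gives
\[
2|\sigma|\,|\xi|^2=2\sum_{i<j}\frac{|D_i\cap D_j|}{\ell_{ij}}(f_i-f_j)^2
+\sum_k(\xi\cdot\nu_k)\int_{F_k}\partial_\xi\psi.
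\]
Split $\xi$ into its parts tangent and normal to $F_k$. By the divergence
theorem in $F_k$, the tangential part contributes
$\sum_{R\subset F_k}(\xi\cdot\nu_{R,F_k})\int_R\psi$ to the last integral. On
$D_i\cap F_k$ the normal derivative of $\psi$ is $2(y-p_i)\cdot\nu_k$, which
is $0$ for $i\neq k$ and $2H_k$ for $i=k$. So the normal part contributes
$2H_k|D_k\cap F_k|(\xi\cdot\nu_k)$.
\end{proof}

\begin{lemma}\label{cells}
Let $\rho$ be a $k$-dimensional face of $\sigma$. Suppose that
$h(\tau,\tau\cup j)\geq0$ for every face $\tau$ of $\rho$ and every vertex
$j\notin\tau$ of $\sigma$. Then the simplex with vertices
$C(\tau_0),\ldots,C(\tau_k)$ lies in $D_i$ for each flag
$\{i\}=\tau_0\subset\cdots\subset\tau_k=\rho$, and $\int_\rho\psi=W(\rho)$.
\end{lemma}

\begin{proof}
By (\ref{power}), each affine function $\pi_j-\pi_i$ is nonnegative at the
vertices of this simplex, which proves the first claim. Every face of $\rho$
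contains its center. Coning from the centers in order of increasing dimension
shows that the simplices of the flags cover $\rho$ and overlap only in sets of
measure zero. The segments from $C(\tau_m)$ to $C(\tau_{m+1})$ are mutually
orthogonal, so the product in the definition of $W$ is the Jacobian of the
parametrization used there. The second claim follows.
\end{proof}

\medskip

\begin{proof}[Proof of Proposition \ref{ridge}]
Suppose first that all of the numbers $h(\tau,\tau')$ are positive. The
simplices of the flags then form a derived subdivision of $\sigma$, and Lemma
\ref{cells} with $\rho=\sigma$ shows that $D_i$ is the closed star of $p_i$ in
that subdivision. Thus $D_i\cap F_i$ is empty, and $D_i\cap D_j$ is the dual
cell of $\{i,j\}$, of volume $|\bigstar\{i,j\}|_\sigma$. The same lemma gives
$\int_R\psi=W(R)$. In this case the proposition is (\ref{partsformula}).

This case includes a neighborhood of the equilateral simplex with zero
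weights. Both sides of the asserted identity are real analytic in the vertices
and weights, and the space of positively oriented weighted simplices is
connected. Hence the identity holds for all of them.
\end{proof}

\subsection{Rippa's theorem in any dimension}

We begin with a single flip, in the notation of Section \ref{flips}. For
$n=2$ the following factorization is due to Rippa \cite{Rip} when the weights
vanish and to Glickenstein \cite{G1} \cite{G2} in general. Alexa \cite{Ale}
showed that for the finite element energy, which differs from ours when
$n\geq3$, the direction in which a flip changes the energy is also independent
of $f$.

\begin{theorem}\label{flip}
In every dimension,
\[
E_{\T_+}(f)-E_{\T_-}(f)=-\frac{\delta^{n-1}}{2\,(n-1)!\,\prod_i\lambda_i}\,\lambda(f)^2.
\]
In particular, if $\delta>0$ and $f$ is not affine, then the $a\rightarrow b$
flip to the regular triangulation $\T_+$ lowers the energy when $a$ is even
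and raises it when $a$ is odd.
\end{theorem}

\begin{proof}
By Lemma \ref{flipdual}, the flip changes the coefficient of the edge
$\{j,k\}$ by
\[
\frac{\Delta(\{j,k\})}{\ell_{jk}}
=\frac{\delta^{n-1}\lambda_j\lambda_k}{(n-1)!\,\prod_i\lambda_i}.
\]
Since $\sum\lambda_i=0$, we have
$\sum_{j<k}\lambda_j\lambda_k(f_j-f_k)^2=-\lambda(f)^2$. Finally,
$\prod_i\lambda_i$ has the sign $(-1)^a$.
\end{proof}

\medskip

For $n=3$ the formula says that a $2\rightarrow3$ flip never raises the
energy, whatever the weights are. A global theorem must therefore restrict the
triangulations being compared. Keeping the ridges turns out to be enough, and
the proof uses no flips.

\begin{theorem}\label{global}
Let $\T$ and $\T'$ be weighted triangulations of $M$. Suppose that every
simplex of $\T$ of dimension at most $n-2$ is a simplex of $\T'$, and that the
weights agree on $\T_0$. Let $f:\T_0\rightarrow\R$, and let $f'$ be the
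restriction of $f_\T$ to $\T'_0$. Then
\begin{equation}
E_\T(f)-E_{\T'}(f')=\frac12\sum_{e\in\T'_1}|\bigstar e|
\int_e\Big(\frac{d}{ds}\left(f_\T-f'_{\T'}\right)\Big)^2ds,\label{defect}
\end{equation}
where $s$ is arc length and the duals are taken in $\T'$. If $\T'$ is regular,
then
\[
E_{\T'}(f')\leq E_\T(f),
\]
with equality if and only if $f_\T$ is affine along every edge of $\T'$.
\end{theorem}

On a closed surface, the inequality can also be deduced by combining the local
theorem of \cite{G1} with the flip algorithm of Bobenko and Izmestiev
\cite[Theorem 3]{BI}; for zero weights see \cite{Rip} and \cite{BS}. To our
knowledge, the identity (\ref{defect}) and the inequality for $n\geq3$ are
new. The form of the identity was suggested by the relation between Laplacians
and mixed volumes used in \cite{BI}, and by the standard way of comparing
intersection numbers of birational threefolds on a common resolution.

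\medskip

\begin{proof}
Let $\mathcal S$ be a common subdivision, and put $g=f_\T$. We weight the
vertices of $\mathcal S$ in two ways, by $w_\T$ and by $w_{\T'}$. Call the
resulting energies $\mathcal E$ and $\mathcal E'$, and the resulting numbers
attached to ridges $W$ and $W'$. Since $g$ is affine on the simplices of
$\mathcal S$, Lemma \ref{subdivision}, applied in each $n$-simplex of $\T$ and
of $\T'$, gives
\begin{equation}
\mathcal E(g)=E_\T(f),\qquad
\mathcal E'(g)=\frac12\sum_{e\in\T'_1}|\bigstar e|\int_e\Big(\frac{dg}{ds}\Big)^2ds.
\label{twoenergies}
\end{equation}

We claim that $\mathcal E(g)=\mathcal E'(g)$. Fix $\sigma\in\T_n$, on which
$g$ has a constant gradient $\xi$. By Proposition \ref{ridge}, the simplices
of $\mathcal S$ in $\sigma$ contribute to $\mathcal E(g)-\mathcal E'(g)$ the
amount
\[
-\frac14\sum_R\left(W(R)-W'(R)\right)m(R),\qquad
m(R)=\sum_{R\subset G\subset\rho\subset\sigma}(\xi\cdot\nu_{G,\rho})(\xi\cdot\nu_{R,G}),
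\]
where $R$, $G$ and $\rho$ are simplices of $\mathcal S$ of dimensions $n-2$,
$n-1$ and $n$. If $R$ lies in a ridge of $\sigma$, then $w_\T=w_{\T'}$ on $R$
by hypothesis, so $W(R)=W'(R)$. For every other $R$ we have $m(R)=0$. Indeed,
a facet $G$ interior to $\sigma$ occurs twice, with opposite normals
$\nu_{G,\rho}$. If some $G\subset\partial\sigma$ contains $R$, then the
interior of $R$ is interior to a facet of $\sigma$. There are then exactly two
such $G$, and they have the same $\nu_{G,\rho}$ and opposite $\nu_{R,G}$. This
proves the claim.

The function $g-f'_{\T'}$ vanishes at both ends of an edge $e=\{i,j\}$ of
$\T'$, and $f'_{\T'}$ is affine on $e$. Hence
\[
\int_e\Big(\frac{dg}{ds}\Big)^2ds=\frac{(f'_i-f'_j)^2}{\ell_{ij}}
+\int_e\Big(\frac{d}{ds}\left(g-f'_{\T'}\right)\Big)^2ds.
\]
Together with (\ref{twoenergies}) and the claim, this gives (\ref{defect}).

Now let $\T'$ be regular. Only edges $e$ along which $g$ is not affine
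contribute to (\ref{defect}). Such an edge is not an edge of $\T$. The union
of the ridges of $\T$ is a subcomplex of $\T'$, so the interior of $e$ misses
it. A point at which $g|_e$ bends must therefore lie in the interior of an
interior facet of $\T$, and such a point has a Euclidean neighborhood. By
Lemma \ref{positive}, $|\bigstar e|>0$.
\end{proof}

\medskip

The minimax principle now compares the whole spectrum. For planar point sets
with zero weights this consequence was observed in \cite{CXGL}.

\begin{corollary}
In Theorem \ref{global}, suppose that $\T'$ is regular and $\T'_0=\T_0$. Then
for every $k$, the $k$th eigenvalue of $-L_{\T'}$ is at most the $k$th
eigenvalue of $-L_\T$.
\end{corollary}

The hypothesis on ridges is natural, since they are where a piecewise
Euclidean manifold is curved.

\begin{proposition}
Suppose that $M$ is closed and that the cone angle at every ridge of $\T$
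differs from $2\pi$. Then every triangulation $\T'$ of $M$ with the same
vertices contains all of the ridges of $\T$.
\end{proposition}

\begin{proof}
We may assume $n\geq3$. The union $K$ of the ridges of $\T$ is the closure of
the set of points at which $M$ is locally the product of $\R^{n-2}$ with the
tip of a cone of angle other than $2\pi$. So $K$ is also a union of ridges of
$\T'$. Near an interior point of one of these, $K$ is a manifold. On the other
hand, at least three sheets of $K$ meet along each $(n-3)$-simplex of $\T$,
because its link is a triangulated two-sphere. Each of these ridges of $\T'$
therefore lies in a single ridge of $\T$. Thus $\T'$ triangulates every ridge
of $\T$, and it does so without new vertices.
\end{proof}

\medskip

The dimension $n-2$ in Theorem \ref{global} cannot be lowered to $n-3$. For
$n\geq3$, a $3\rightarrow n-1$ flip keeps all simplices of dimension at most
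$n-3$, and when it produces a regular triangulation it raises the energy of
every non-affine function, by Theorem \ref{flip}.

\subsection{An obstruction above dimension two}

One may still hope that a different energy is minimized by Delaunay
triangulations without any restriction. Alexa \cite{Ale} ruled out the finite
element energy in dimension three. Here we rule out all local quadratic
energies at once, already for zero weights.

A \emph{local energy} assigns to each nondegenerate $n$-simplex
$\sigma\subset\R^n$ a quadratic form $Q_\sigma$ in the values of a function at
its vertices, and we write $Q_\T=\sum_{\sigma\in\T_n}Q_\sigma$. The dependence
on $\sigma$ is arbitrary. A set of $n+2$ points is \emph{generic} if it is in
general position and does not lie on a sphere. It is in convex position
exactly when its affine dependence has at least two coefficients of each sign.

\begin{theorem}\label{obstruction}
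Let $n\geq3$ and let $Q$ be a local energy. Suppose that for every generic set
of $n+2$ points in convex position, with Delaunay triangulation $\T'$ and
other triangulation $\T$, we have $Q_{\T'}(f)\leq Q_\T(f)$ for all $f$, with
equality when $f$ is affine. Then $Q_{\T'}=Q_\T$ for every such set.
\end{theorem}

The proof adds one point and uses the relation among the resulting $n+3$
flips. The signs in this relation are read from the two-dimensional space of
affine dependences, as in a Gale diagram.

\medskip

\begin{proof}
Consider such a set, with any nonzero affine dependence $\lambda$, and put
$\kappa=\sum\lambda_j|p_j|^2\neq0$. The triangulation $\T_+$ is Delaunay
exactly when $\kappa>0$. Hence $\kappa(Q_{\T_-}-Q_{\T_+})$ is positive
semidefinite and vanishes on the kernel of $\lambda$, so that
\begin{equation}
\kappa\left(Q_{\T_-}(f)-Q_{\T_+}(f)\right)=c\,\lambda(f)^2\quad\text{with }c\geq0.
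\label{rankone}
\end{equation}
We must show that $c=0$.

Label the points $1,\ldots,n+2$, and let $P$ and $N$ be the sets of indices at
which $\lambda$ is positive and negative. Since $n\geq3$, we may choose the
sign of $\lambda$ so that $|N|\geq3$. Fix $k\in N$ and move the origin to
$p_k$. Given positive numbers $\mu_j$, $j\neq k$, with sum $1$, set
\[
y=\sum\mu_jp_j,\qquad z=1-\frac{|y|^2}{\sum\mu_j|p_j|^2},\qquad p_0=\frac{y}{1-z}.
\]
Convex position gives $y\neq0$, and strict convexity of $|\cdot|^2$ gives
$z>0$. Thus $0<z<1$. The coefficients
\[
Z_0=1-z,\qquad Z_k=z,\qquad Z_j=-\mu_j\quad(j\neq0,k)
\]
form an affine dependence of $p_0,\ldots,p_{n+2}$, and
$\sum Z_j|p_j|^2=0$. Put $\lambda_0=0$ and $t_j=-\lambda_j/Z_j$.

Let $\mu$ approach a probability vector with support $N\setminus\{k\}$. That
set has at least two elements, so $z$ has a positive limit. Then $t_k$ stays
bounded, while $t_j\rightarrow+\infty$ for $j\in P$. We can therefore fix
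$\mu$ so that the $t_j$ are distinct and
\begin{equation}
t_i<0=t_0<t_k<t_j\qquad\text{for all }i\in N\setminus\{k\},\ j\in P.\label{order}
\end{equation}

Let $X_i$ be the set of all the points except $p_i$. Its affine dependence is
$\lambda^i=\lambda+t_iZ$, unique up to scale, with coefficients
$\lambda^i_j=Z_j(t_i-t_j)$. These are nonzero for $j\neq i$, and
$\sum_j\lambda^i_j|p_j|^2=\kappa$. So $X_i$ is generic. It is also in convex
position, as (\ref{order}) shows:
\begin{itemize}
\item if $i\in N\setminus\{k\}$, then $\lambda^i$ is positive on $P$ and
negative on $\{0,k\}$;
\item if $i\in\{0,k\}$, then $\lambda^i$ is positive on $P$ and negative on
$N\setminus\{k\}$;
\item if $i\in P$, then $\lambda^i$ is positive on $\{0,k\}$ and negative on
$N\setminus\{k\}$.
\end{itemize}
Let $Q_{ij}=Q_{ji}$ be the form of the simplex omitting $p_i$ and $p_j$.
Applying (\ref{rankone}) to $X_i$ gives $c_i\geq0$, with $c_0=c$, such that
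\[
-\kappa\sum_{j\neq i}\sgn\left(Z_j(t_i-t_j)\right)Q_{ij}(f)
=c_i\left(\lambda(f)+t_iZ(f)\right)^2.
\]
Multiply by $\sgn Z_i$ and sum over $i$. The left side vanishes by
antisymmetry in $i$ and $j$. Since $\lambda(f)$ and $Z(f)$ can be prescribed
independently, we conclude that
\[
\sum_i\sgn(Z_i)\,c_i\,q(t_i)=0
\]
for every polynomial $q$ of degree at most two. By (\ref{order}) we can choose
$q$ positive at $t_0$ and $t_k$ and negative at all the other $t_i$. Then
$\sgn(Z_i)q(t_i)>0$ for all $i$, so every $c_i$ is zero.
\end{proof}

\subsection{Definiteness}

Apart from the case in which all duals of edges are positive, \cite{G1} proves
that $L$ is definite in two situations: for surfaces with $d_{ij}>0$, and for
three-dimensional sphere packings, where the proof rests on \cite{CR},
\cite{G3} and \cite{Riv}. Doehrman and Glickenstein \cite{DG} computed the
Laplacian determinant of a simplex in every dimension. For unweighted
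tetrahedral meshes $L$ need not be semidefinite \cite{AHKS}, but Jacobson
\cite{Jac} reports numerical evidence that a related family of Laplacians is
semidefinite when the centers of triangles lie in the triangles.

A triangulation is called \emph{$m$-central} in \cite{G1} if each simplex of
dimension at most $m$ has its center inside it. We need to allow centers on
the boundary.

\begin{definition}
A duality triangulation is \emph{weakly $m$-central} if all $d_{ij}$ are
positive and every simplex of dimension at most $m$ contains its center,
possibly on its boundary.
\end{definition}

\begin{theorem}\label{definite}
The Laplacian of a weakly $(n-1)$-central duality triangulation of an
$n$-dimensional manifold is definite. More precisely, if $f$ has gradient
$\xi$ on the $n$-simplex $\sigma$, then
\begin{equation}
2E_\sigma(f)=\sum_{i<j}\frac{|D_i\cap D_j|}{\ell_{ij}}(f_i-f_j)^2
+\sum_iH_i\,|D_i\cap F_i|\,(\xi\cdot\nu_i)^2.\label{squares}
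\end{equation}
\end{theorem}

Nothing is assumed about the centers of the $n$-simplices, so the duals of
edges may be negative.

\medskip

\begin{proof}
Choose weights on $\sigma$ which induce its local lengths. If $\tau$ is a face
of a ridge $R$ and $j\notin\tau$, then $\tau\cup j$ has dimension at most
$n-1$, so $h(\tau,\tau\cup j)\geq0$. Lemma \ref{cells} gives
$\int_R\psi=W(R)$. The right sides of Proposition \ref{ridge} and Lemma
\ref{parts} thus coincide, which proves (\ref{squares}).

The cells $D_i$ are convex polytopes with nonempty interiors which tile
$\sigma$. A generic segment joining two of them passes from cell to cell
through walls of positive volume. So if $E_\sigma(f)=0$, then $f$ is constant
on $\sigma$. Since $M$ is connected, $E_\T(f)>0$ for every nonconstant $f$.
\end{proof}

\medskip

For $n=2$ the hypothesis is just $d_{ij}>0$. For a sphere packing the center
of a triangle is its incenter, so the hypothesis holds when $n=3$. The theorem
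also applies to every unweighted tetrahedral mesh with no obtuse triangle,
whether or not it is Delaunay.

Next consider Thurston's sphere packings, which are given by radii $r_i>0$ and
angles $\theta_{ij}\in[0,\pi/2]$ through
\begin{equation}
w_i=r_i^2,\qquad\ell_{ij}^2=r_i^2+r_j^2+2r_ir_j\cos\theta_{ij}.\label{thurston}
\end{equation}
He and Xu \cite[Theorem 3.2]{HX} proved definiteness in dimension three if
$\theta_{ij}+\theta_{jk}+\theta_{ki}>\pi$ on every triangle, or if all of the
angles are equal. A hyperbolic version, again with conditions on the angles,
appears in \cite{HXZ}. In the Euclidean case no conditions are needed.

\begin{corollary}\label{packing}
The Laplacian of a three-dimensional triangulation of the form
(\ref{thurston}) is definite for every choice of angles in $[0,\pi/2]$.
\end{corollary}

\begin{proof}
Put $g_{ij}=2r_ir_j\cos\theta_{ij}\geq0$. Then
$d_{ij}=(2w_i+g_{ij})/(2\ell_{ij})>0$. In a triangle $\{i,j,k\}$, the affine
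function $\pi_k-\pi_i$ equals $g_{ik}+2w_i$ at $p_i$ and $g_{jk}-g_{ij}$ at
$p_j$. Its value at $C(\{i,j\})=(d_{ji}p_i+d_{ij}p_j)/\ell_{ij}$ is therefore
\[
\frac{d_{ji}g_{ik}+d_{ij}g_{jk}}{\ell_{ij}}+\frac{4w_iw_j-g_{ij}^2}{2\ell_{ij}^2}\geq0.
\]
By (\ref{power}), $h(\{i,j\},\{i,j,k\})\geq0$. The same holds for the other
two edges, so the triangulation is weakly $2$-central.
\end{proof}

\medskip

We finish by showing that neither Theorem \ref{definite} nor the theorem on
sphere packings extends further.

\begin{proposition}\label{sharp}
There is a triangulation of the $n$-sphere, and a function of negative energy
on its vertices, in each of the following classes:
\begin{enumerate}
\item $(n-2)$-central triangulations with zero weights, for every $n\geq3$;
\item sphere packings, that is, (\ref{thurston}) with all $\theta_{ij}=0$, for
every $n\geq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
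It suffices to find one simplex $\sigma$ of the required kind with
$E_\sigma(f)<0$. Indeed, the boundary of the $(n+1)$-dimensional
cross-polytope is a union of $2^{n+1}$ simplices, each having one vertex from
each antipodal pair. Identify the pairs with the vertices of $\sigma$, and
transfer the lengths, the weights and $f$. The energy is then
$2^{n+1}E_\sigma(f)$.

Write $\R^n=\R^{n-2}\times\R\times\R$. Let $B$ be an equilateral
$(n-2)$-simplex in the first factor, centered at the origin, with circumradius
$\varrho$ and all weights equal to $w_B$. Let $p,q=(0,\pm t,\varepsilon)$ have
weight $w_p$, let $\sigma=B\cup\{p,q\}$, and let $f$ be $0$ on $B$ and $1$ at
$p$ and $q$. Suppose that, as $\varepsilon$ decreases to $0$, the parameters
converge and both $t$ and
\[
\gamma=(\varrho^2-w_B)-(t^2-w_p)
\]
have positive limits. We claim that $E_\sigma(f)<0$ for small $\varepsilon$.

In the limit the vertices are in general position in $\R^{n-1}$, with an
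affine dependence which is positive on $B$ and negative at $p$ and $q$. The
number $\delta$ is a positive multiple of $\lim\gamma$, and $\lambda(f)\neq0$.
The facets $B\cup p$ and $B\cup q$ converge to the two simplices of $\T_-$,
and their inward normals converge to $(0,0,1)$. The other facets converge to
the simplices of $\T_+$, and their inward normals converge to $(0,0,-1)$. The
center of $\sigma$ is $(0,0,z)$ with
$z=(\varepsilon^2-\gamma)/(2\varepsilon)\rightarrow-\infty$. So
$h(F,\sigma)/|z|$ tends to $-1$ for the first two facets and to $1$ for the
others. By (\ref{top}),
\[
\frac{(n-1)E_\sigma(f)}{|z|}=\sum_F\frac{h(F,\sigma)}{|z|}E_F(f)
\longrightarrow E_{\T_+}(f)-E_{\T_-}(f).
\]
The limit is negative by Theorem \ref{flip} in dimension $n-1$, with $a=2$.
This proves the claim.

For the first class, take zero weights, $\varrho=1$, and $t$ slightly less
than $1$. Centrality is an open condition, so we may check it at
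$\varepsilon=0$. Faces of $B$ and the edge $\{p,q\}$ have their centroids as
centers. Let $B'$ be a proper face of $B$, with centroid $m\neq0$. When $t=1$,
the center of $B'\cup p$ is the projection of the origin to its span, which
lies strictly between $m$ and $p$. It remains interior for $t$ near $1$, and
the same holds for $B'\cup q$. If $B'\cup\{p,q\}$ has dimension at most $n-2$,
its center is $\frac{1-t^2}{2|m|^2}\,m$, which is interior for $t$ slightly
less than $1$.

For the second class, give $B$ edges of length $2$ and $w_B=1$, so that
$\varrho^2=2(n-2)/(n-1)$. Take $t=(\varrho^2-1+\varepsilon^2)/2$ and
$w_p=t^2$. The distance from $p$ or $q$ to a vertex of $B$ is $1+t$, and the
distance from $p$ to $q$ is $2t$, so the spheres are mutually tangent. Finally
$\gamma=\varrho^2-1=(n-3)/(n-1)$, which is positive for $n\geq4$.
\end{proof}

\section{Toward rigidity of sphere packings\label{rigidity}}

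One reason to want definiteness is that the Laplacian governs conformal
variations of curvature. Let $M$ be a closed three-manifold with a fixed
triangulation and fixed angles $\theta_{ij}\in[0,\pi/2]$. For radii $r$ which
make all tetrahedra of (\ref{thurston}) nondegenerate, let $K_{ij}$ be $2\pi$
minus the sum of the dihedral angles at $\{i,j\}$. The scalar curvature of
\cite{HX} is
\[
K_i=\sum_jK_{ij}\frac{\partial\ell_{ij}}{\partial r_i}.
\]
The next statement was proved in \cite{HX} under the two conditions on the
angles recalled above. The deduction from definiteness is the one used there.

\begin{corollary}
If $K_{ij}(\bar r)\sin^2\theta_{ij}\geq0$ for every edge, then near $\bar r$
the radii are determined up to scaling by the curvatures $K_i$.
\end{corollary}

\begin{proof}
Let $S=\sum K_{ij}\ell_{ij}$. The variation formulas of \cite[Section 2.2]{G4},
specialized to (\ref{thurston}), state that $\partial S/\partial r_i=K_i$ and
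\[
\frac{d^2}{dt^2}\Big|_{t=0}S(r+tv)=4E_\T(u)+\sum_{\{i,j\}\in\T_1}
K_{ij}\frac{r_i^2r_j^2\sin^2\theta_{ij}}{\ell_{ij}^3}(u_i-u_j)^2,
\]
where $u_i=v_i/r_i$. By Corollary \ref{packing}, this is positive at $\bar r$
unless $v$ is a multiple of $\bar r$. So $S$ is strictly convex near $\bar r$
in the hyperplane $\sum r_i=\sum\bar r_i$, and its gradient is injective
there. The $K_i$ are invariant under scaling, and the result follows.
\end{proof}

\medskip

He and Xu conjecture that this rigidity is global on the set of radii with
$K_{ij}\sin^2\theta_{ij}\geq0$. Corollary \ref{packing} supplies the
definiteness needed for that problem, but we have not proved the conjecture,
since the argument above would require that set to be convex. We have also not
addressed the existence of a regular triangulation $\T'$ as in Theorem
\ref{global}. For surfaces the weights which admit one are described in
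\cite{BI}, and a corresponding description for $n\geq3$ would be of interest.

\begin{thebibliography}{99}

\bibitem{Ale} M. Alexa. Harmonic triangulations. ACM Trans. Graph. 38 (2019),
no. 4, Article 54.

\bibitem{AHKS} M. Alexa, P. Herholz, M. Kohlbrenner, and O. Sorkine-Hornung.
Properties of Laplace operators for tetrahedral meshes. Comput. Graph. Forum
39 (2020), no. 5, 55--68.

\bibitem{BI} A. I. Bobenko and I. Izmestiev. Alexandrov's theorem, weighted
Delaunay triangulations, and mixed volumes. Ann. Inst. Fourier 58 (2008),
447--505.

\bibitem{BS} A. I. Bobenko and B. A. Springborn. A discrete Laplace-Beltrami
operator for simplicial surfaces. Discrete Comput. Geom. 38 (2007), 740--756.

\bibitem{CXGL} R. Chen, Y. Xu, C. Gotsman, and L. Liu. A spectral
characterization of the Delaunay triangulation. Comput. Aided Geom. Design 27
(2010), 295--300.

\bibitem{CR} D. Cooper and I. Rivin. Combinatorial scalar curvature and
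rigidity of ball packings. Math. Res. Lett. 3 (1996), 51--60.

\bibitem{DG} T. Doehrman and D. Glickenstein. Determinant of the finite volume
Laplacian. arXiv:2108.07308.

\bibitem{EGMN} H. Edelsbrunner, A. Glazyrin, O. R. Musin, and A. Nikitenko.
The Voronoi functional is maximized by the Delaunay triangulation in the
plane. arXiv:1411.6337.

\bibitem{G1} D. Glickenstein. Geometric triangulations and discrete Laplacians
on manifolds. arXiv:math/0508188. An updated version appeared in Comput. Geom.
(2024), Article 102063.

\bibitem{G2} D. Glickenstein. A monotonicity property for weighted Delaunay
triangulations. Discrete Comput. Geom. 38 (2007), 651--664.

\bibitem{G3} D. Glickenstein. A maximum principle for combinatorial Yamabe
flow. Topology 44 (2005), 809--825.

\bibitem{G4} D. Glickenstein. Discrete conformal variations and scalar
curvature on piecewise flat two and three dimensional manifolds. J.
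Differential Geom. 87 (2011), 201--238. arXiv:0906.1560.

\bibitem{HX} X. He and X. Xu. Thurston's sphere packings on 3-dimensional
manifolds, I. arXiv:1904.11122.

\bibitem{HXZ} X. He, X. Xu, and C. Zheng. Thurston's sphere packing on
3-dimensional manifolds, II. arXiv:2610.05232.

\bibitem{Jac} A. Jacobson. Optimized dual-volumes for tetrahedral meshes.
arXiv:2406.08647.

\bibitem{Rip} S. Rippa. Minimal roughness property of the Delaunay
triangulation. Comput. Aided Geom. Design 7 (1990), 489--497.

\bibitem{Riv} I. Rivin. An extended correction to ``Combinatorial scalar
curvature and rigidity of ball packings'' (by D. Cooper and I. Rivin).
arXiv:math/0302069.

\end{thebibliography}

\end{document}
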